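\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cube}{\square_d}
\newcommand{\blam}{\bar\lambda}
\newcommand{\bmu}{\bar\mu}
\newcommand{\calN}{\mathcal{N}}

\begin{document}
\title{Local optimality of the $d$-cube \\ via parallelepipeds and frusta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osting and Viator showed that, for every $d \ge 2$, the $d$-cube has strictly the least surface area, the least first Dirichlet eigenvalue, and the greatest first nonzero Neumann eigenvalue among nearby convex polytopes of the same volume and combinatorial type. We give a short proof. Coordinate reflections reduce each statement to two explicit families, parallelepipeds and frusta. On these we bound the Dirichlet eigenvalue by one-dimensional inequalities along chords, and the Neumann eigenvalue by $d$ explicit trial functions. The proof needs no shape-derivative formulas, irreducible representations, degenerate perturbation theory, or infinite series, and its only numerical input is $9 < \pi^2 < 10$.
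\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:Intro}

Among domains of given volume, the ball has the smallest first Dirichlet eigenvalue $\lambda_1$ (Faber--Krahn) and the largest first nonzero Neumann eigenvalue $\mu_1$ (Szeg\H{o}--Weinberger); see~\cite{Henrot}. The corresponding questions for polygons with a given number of sides go back, in the Dirichlet case, to P\'olya and Szeg\H{o}~\cite{PS}. Endo and Osting~\cite{EO} solved the Neumann problem for convex quadrilaterals. Recent preprints give proofs that the regular polygon is optimal for every number of sides: Li~\cite{Li} for $\lambda_1$, and Luo and Xie~\cite{LX} and Wang~\cite{Wang} for $\mu_1$.

Much less is known about polytopes in dimension $d \ge 3$. Fejes T\'oth~\cite{FT} proved that the cube has the least surface area among convex polyhedra in $\R^3$ with six faces and given volume. In every dimension the cube minimizes $\lambda_1$ among parallelepipeds of given volume; see Faifman and Polterovich~\cite{FP} for a general result on linear images of a convex body. D\'iaz-Avalos and Laurain~\cite{DL} studied the Dirichlet problem for polyhedra numerically, using the facet hyperplanes as parameters, as we do below.

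Let $\cube := (-1,1)^d$, let $P$ denote surface area, and consider the similarity-invariant quantities
\[
I(\Omega) := \frac{P(\Omega)^d}{|\Omega|^{d-1}}, \qquad
\blam(\Omega) := |\Omega|^{2/d}\lambda_1(\Omega), \qquad
\bmu(\Omega) := |\Omega|^{2/d}\mu_1(\Omega).
\]
Polytopes are taken to be open. We give a new proof of the main theorem of Osting and Viator~\cite[Theorem~1.1]{OV}.

\begin{theorem}\label{t:Main}
For every $d \ge 2$ there is $\eta > 0$ such that each convex polytope $\Omega$ with $2d$ facets and $(1-\eta)\cube \subset \Omega \subset (1+\eta)\cube$ satisfies
\begin{enumerate}
\item[(a)] $I(\Omega) \ge I(\cube) = (2d)^d$;
\item[(b)] $\blam(\Omega) \ge \blam(\cube) = d\pi^2$;
\item[(c)] $\bmu(\Omega) \le \bmu(\cube) = \pi^2$.
\end{enumerate}
All three inequalities are strict unless $\Omega$ is similar to $\cube$. Moreover, $I$ and $\blam$ are smooth functions of the facet hyperplanes near $\cube$, and $\cube$ is a critical point of both.
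\end{theorem}

\noindent In~\cite{OV} the competitors are the convex combinatorial cubes with vertices near those of the unit cube. After dilation by $2$ they satisfy the hypothesis above, and their facet hyperplanes depend smoothly on their vertices, so this formulation contains the original one.

\subsection*{Proof strategy for Theorem~\ref{t:Main}}

Up to similarity, every competitor has the form
\[
\bigl\{ x \in \R^d : |x_k + (Ex)_k| < 1 + (Bx)_k \ \text{ for } k = 1, \ldots, d \bigr\},
\]
where $E$ is symmetric and traceless and $B$ has zero diagonal. Reflection symmetry shows that, to second order, $E$ and the individual columns of $B$ contribute separately. The matrix $E$ alone gives a parallelepiped, and one column of $B$ alone gives a frustum with rectangular cross-sections. It therefore suffices to prove a quadratic gain on these two families.

Any positive quadratic gain will do, so exact second variations can be replaced by simple one-sided bounds. For $\lambda_1$ we estimate the Dirichlet integral along chords parallel to the axes, a method of Payne and Weinberger~\cite{PW} developed by Hersch~\cite{He60}. For $\mu_1$ we transplant the $d$ lowest nonconstant eigenfunctions of the cube and multiply the $k$th by the half-width $1 + (Bx)_k$. With this factor, the gradient of each trial function on a frustum depends on a single cube coordinate, and the integrals are immediate.

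\begin{remark}[Comparison with the original proof]\label{r:compare}
The idea of decoupling the second-order terms by the symmetry of the cube is taken from~\cite{OV}; our parallelepipeds correspond to the blocks $R \oplus S$ there, and our frusta span $T \oplus U$. That paper uses a decomposition into irreducible representations, whose full proof is deferred to a companion paper. It then computes twelve Hessian eigenvalues exactly, which requires second-order perturbation theory for a $d$-fold eigenvalue and the summation of double Fourier series. We use none of its results. In exchange, we do not recover the exact spectral Hessians, and we do not consider its further results on curved facets.
\end{remark}

\subsection*{Outline}
Section~\ref{s:Param} sets up the coordinates and proves the reduction. Sections~\ref{s:Iso}, \ref{s:Dir}, and~\ref{s:Neu} give the estimates on parallelepipeds and frusta for the three problems, and Section~\ref{s:Completion} concludes.

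%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parameterization of polytopes near the $d$-cube}\label{s:Param}

Throughout, $d \ge 2$ is fixed, $\omega := \pi/2$, and $V := |\Omega|/2^d$. For vectors and matrices, $|\cdot|^2$ is the sum of the squares of the entries. We write $O_3$ for a remainder bounded by a constant, depending only on $d$, times the cube of the norm of the small parameters involved.

\subsection{Parameterization by facet hyperplanes}

For $d \times d$ matrices $E, B$ near $0$, put
\[
A := \Id + E, \qquad w_k(x) := 1 + (Bx)_k, \qquad
\Omega_{E,B} := \bigl\{ x : |(Ax)_k| < w_k(x) \text{ for all } k \bigr\},
\]
and let $a_1, \ldots, a_d$ be the rows of $A$. Define the linear space
\[
\calN := \bigl\{ (E,B) : E = E^T,\ \tr E = 0,\ B_{kk} = 0 \text{ for all } k \bigr\}.
\]

\begin{lemma}\label{l:normal}
For small $\eta$, every polytope $\Omega$ as in Theorem~\ref{t:Main} is similar to some $\Omega_{E,B}$ with $(E,B) \in \calN$ and $|E| + |B| = O(\eta)$.
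\end{lemma}

\begin{proof}
Write $\Omega$ as the intersection of $2d$ half-spaces $\{p \cdot x < 1\}$. Since $(1-\eta)\cube \subset \Omega$, each $p$ has $\|p\|_{\ell^1} \le (1-\eta)^{-1}$. Since $\pm(1+\eta)e_k \notin \Omega$, one of them, $p_k^\pm$, has $\pm p_k^\pm \cdot e_k \ge (1+\eta)^{-1}$. Hence $p_k^\pm = \pm e_k + O(\eta)$, and these account for all $2d$ half-spaces. Write $p_k^\pm = \pm a_k - \beta_k$ and take $a_k$ and $\beta_k$ as the rows of $A$ and $B$. Then $\Omega = \Omega_{E,B}$ with $|E| + |B| = O(\eta)$.

The rigid change of variables $x = e^J x' + v$, with $J$ skew-symmetric, replaces $p$ by $e^{-J}p/(1 - p \cdot v)$. At $(E,B) = (0,0)$ it changes $(E,B)$ by $(J, -\diag v)$ to first order in $(J,v)$. By the implicit function theorem, some $(J,v) = O(\eta)$ makes the skew part of $E$ and the diagonal of $B$ vanish. Finally, a dilation multiplies $A$ and $B$ by a common factor, which we choose so that $\tr A = d$.
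\end{proof}

The \emph{cube coordinates}
\[
y_k := (Ax)_k / w_k(x), \qquad k = 1, \ldots, d,
\]
map the closure of $\Omega_{E,B}$ diffeomorphically onto $[-1,1]^d$. The inverse map is $x = (A - \diag(y) B)^{-1} y$, which is smooth in $(y,E,B)$. Thus $V$, $P$, and the integral over $\Omega_{E,B}$ of any smooth function of $(x,E,B)$ are smooth in $(E,B)$. So is $\lambda_1$, by the standard fact that a simple Dirichlet eigenvalue varies smoothly when the domain is moved by a smooth family of diffeomorphisms~\cite[\S 5.7]{HP}. This is the only perturbation result we use.

\subsection{Parallelepipeds and frusta}

For $(E,0) \in \calN$, the body $\Omega_{E,0} = A^{-1}\cube$ is a \emph{parallelepiped}. Since $\log\det A = \tr E - \frac12 \tr E^2 + O_3$, it has
\begin{equation}\label{e:V-par}
V = 1 + \tfrac12 |E|^2 + O_3 .
\end{equation}

If $E = 0$ and the only nonzero column of $B$ is the last one, $(b_1, \ldots, b_{d-1}, 0)^T$, we write $z := x_d$ and obtain the \emph{frustum}
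\[
T_b := \bigl\{ x : |z| < 1, \ |x_i| < w_i = 1 + b_i z \text{ for } i < d \bigr\}, \qquad b \in \R^{d-1}.
\]
The $b_i$ may have either sign. Put
\[
s := \sum_{i<d} b_i, \qquad q := \sum_{i<j<d} b_i b_j = \tfrac12\bigl(s^2 - |b|^2\bigr).
\]
On $T_b$ we have $y_d = z$, and the volume element is
\begin{equation}\label{e:Jac}
dx = \prod_{i<d}(1 + b_i z)\, dy = \bigl(1 + sz + qz^2 + O_3\bigr)\, dy .
\end{equation}
In particular,
\begin{equation}\label{e:V-fru}
V = 1 + \tfrac13 q + O_3 = 1 + \tfrac16\bigl(s^2 - |b|^2\bigr) + O_3 .
\end{equation}

\subsection{Reduction by reflection symmetry}

Let $g$ be a signed permutation matrix, and let $\bar g$ be the permutation matrix obtained by dropping the signs. Then $g\,\Omega_{E,B} = \Omega_{E',B'}$, where
\begin{equation}\label{e:action}
(E',B') = (gEg^T,\ \bar g B g^T).
\end{equation}
These substitutions preserve $\calN$. We call a function of $(E,B)$ \emph{invariant} if it is unchanged by them; for example, $I$ and $\blam$ are invariant. We write $F(T_b)$ for the value of $F$ at the parameters of $T_b$.

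\begin{proposition}\label{p:reduction}
Let $F$ be smooth and invariant near the origin of $\calN$, with $F(0,0) = 0$. Suppose that, for some $c > 0$,
\[
F(E,0) \ge c|E|^2 + O_3 \qquad\text{and}\qquad F(T_b) \ge c|b|^2 + O_3 .
\]
Then $F(E,B) \ge c\bigl(|E|^2 + |B|^2\bigr) + O_3$ on $\calN$.
\end{proposition}

\begin{proof}
Consider the Taylor polynomial of $F$ of degree two. Taking $g = -\Id$ gives $F(E,-B) = F(E,B)$, so there is no term bilinear in $E$ and $B$. Taking $g$ to be the reflection $x_j \mapsto -x_j$ shows that $F(0,B)$ is even in the $j$th column of $B$, so no term involves two different columns. Hence
\[
F(E,B) = F(E,0) + \sum_{j=1}^d F\bigl(0, B^{(j)}\bigr) + O_3 ,
\]
where $B^{(j)}$ is $B$ with all columns but the $j$th replaced by zero. Exchanging the axes $j$ and $d$ turns $(0,B^{(j)})$ into the parameters of a frustum $T_b$ with $|b| = |B^{(j)}|$. Since $\sum_j |B^{(j)}|^2 = |B|^2$, the claim follows.
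\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The isoperimetric ratio}\label{s:Iso}

\begin{proposition}\label{p:Iso}
On parallelepipeds and frusta,
\[
\frac{I(\Omega_{E,0})}{(2d)^d} \ge 1 + \tfrac12|E|^2 + O_3, \qquad
\frac{I(T_b)}{(2d)^d} = 1 + \tfrac13|b|^2 + \tfrac16 s^2 + O_3 .
\]
\end{proposition}

\begin{proof}
We use the identity $I/(2d)^d = \bigl(P/(d|\Omega|)\bigr)^d\, V$.

\smallskip\noindent\emph{Parallelepipeds.} The two facets normal to $a_k$ are a distance $2/|a_k|$ apart, so their total area is $|a_k|\,|\Omega|$. Hence $P/|\Omega| = \sum_k |a_k| \ge \tr A = d$, and~\eqref{e:V-par} gives the claim.

\smallskip\noindent\emph{Frusta.} Cutting $\Omega = T_b$ into cones over its facets $S$ gives $d|\Omega| = \sum_S h_S |S|$, where $h_S$ is the distance from the origin to the hyperplane of $S$. The facets $z = \pm 1$ have $h_S = 1$. The facets $\pm x_i = 1 + b_i z$ have $h_S = (1 + b_i^2)^{-1/2}$ and area $2^{d-1} + O(|b|)$. Therefore
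\[
P - d|\Omega| = \sum_S (1 - h_S)|S| = 2^{d-1}|b|^2 + O_3 ,
\]
so $\bigl(P/(d|\Omega|)\bigr)^d = 1 + \frac12|b|^2 + O_3$. Now multiply by~\eqref{e:V-fru}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplace--Dirichlet eigenvalue}\label{s:Dir}

The first two Dirichlet eigenvalues of $(-1,1)$ are $\omega^2$ and $4\omega^2$. The normalized ground state is $\phi(z) := \cos\omega z$, and
\begin{equation}\label{e:m}
m := \int_{-1}^1 z^2 \cos^2 \omega z \, dz = \frac13 - \frac{2}{\pi^2}.
\end{equation}
We need the following familiar consequence of the spectral gap, a crude form of Temple's inequality~\cite{Temple}. All integrals in it are over $(-1,1)$.

\begin{lemma}\label{l:gap}
If $\|W\|_\infty \le 1$, then every $f \in H^1_0(-1,1)$ satisfies
\[
\int \bigl(\omega^{-2} (f')^2 + W f^2\bigr) \ge \Bigl(1 + \int W\phi^2 - \frac{\int W^2\phi^2}{3 - 2\|W\|_\infty}\Bigr) \int f^2 .
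\]
\end{lemma}

\begin{proof}
Assume $\|f\|_2 = 1$. Write $f = \alpha\phi + h$ with $h \perp \phi$, and let $\gamma := \|h\|_2$, so that $\alpha^2 = 1 - \gamma^2$. Then $\omega^{-2}\int (f')^2 \ge \alpha^2 + 4\gamma^2 = 1 + 3\gamma^2$, and
\[
\int W f^2 = (1-\gamma^2)\int W\phi^2 + 2\alpha\int W\phi h + \int W h^2
\ge \int W\phi^2 - 2\gamma\|W\phi\|_2 - 2\gamma^2\|W\|_\infty .
\]
Add the two bounds and minimize over $\gamma \in \R$.
\end{proof}

\begin{proposition}\label{p:Dir}
On parallelepipeds and frusta,
\[
\frac{\blam(\Omega_{E,0})}{\pi^2} \ge d + |E|^2 + O_3, \qquad
\frac{\blam(T_b)}{\pi^2} \ge d + \Bigl(\frac23 - \frac{6}{\pi^2}\Bigr)|b|^2 + \Bigl(\frac{8}{3\pi^2} - \frac19\Bigr)s^2 + O_3 .
\]
\end{proposition}

\begin{proof}
Let $(E,B) \in \calN$ and $u \in C_c^\infty(\Omega_{E,B})$, extended by zero. Since $B_{kk} = 0$, the function $w_k$ is constant on each chord parallel to $e_k$. The constraint $|(Ax)_k| < w_k$ bounds the length of that chord by $2w_k/A_{kk}$. The inequality $\int (f')^2 \ge (\pi/\ell)^2 \int f^2$, for $f$ vanishing at the ends of an interval of length $\ell$, therefore gives
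\begin{equation}\label{e:chord}
\omega^{-2}\int (\partial_k u)^2\,dx \ge \int \frac{A_{kk}^2}{w_k^2}\, u^2\,dx .
\end{equation}
Note also that $\blam/\pi^2 = V^{2/d}\lambda_1/\omega^2$.

\smallskip\noindent\emph{Parallelepipeds.} Here $w_k = 1$. Summing~\eqref{e:chord} over $k$ gives $\lambda_1/\omega^2 \ge \sum_k A_{kk}^2 \ge (\tr A)^2/d = d$, and~\eqref{e:V-par} gives the claim.

\smallskip\noindent\emph{Frusta.} Using~\eqref{e:chord} only for $k < d$, we get
\[
\omega^{-2}\int |\nabla u|^2\,dx \ge (d-1)\int u^2\,dx + \int \bigl(\omega^{-2}(\partial_z u)^2 + W(z)\,u^2\bigr)\,dx,
\]
where, uniformly for $|z| \le 1$,
\[
W(z) := \sum_{i<d}\bigl[(1 + b_i z)^{-2} - 1\bigr] = -2sz + 3|b|^2z^2 + O_3 .
\]
By~\eqref{e:m}, $\int W\phi^2 = 3m|b|^2 + O_3$ and $\int W^2\phi^2 = 4ms^2 + O_3$, while $\|W\|_\infty = O(|b|)$. Applying Lemma~\ref{l:gap} on each line parallel to $e_d$ yields
\[
\lambda_1/\omega^2 \ge d + 3m|b|^2 - \tfrac43 m s^2 + O_3 .
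\]
By~\eqref{e:V-fru}, multiplication by $V^{2/d}$ adds $\frac13(s^2 - |b|^2) + O_3$ to the right side. The resulting coefficients $3m - \frac13$ and $\frac13 - \frac43 m$ are the stated ones.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplace--Neumann eigenvalue}\label{s:Neu}

\subsection{Auxiliary functional}

Proposition~\ref{p:reduction} cannot be applied to $\bmu$, which is not smooth at the cube. We replace it by a Rayleigh--Ritz approximation to the sum of the first $d$ reciprocal eigenvalues. Such trace bounds are classical~\cite{He61}. A Rayleigh--Ritz bound for a smooth auxiliary functional is used for quadrilaterals in~\cite{EO}, and the exact reciprocal sum is used in~\cite{OV}.

Let $\langle\cdot\rangle$ denote the average over $\Omega_{E,B}$. Define the trial functions
\[
u_k := \sqrt2\, w_k \sin \omega y_k, \qquad k = 1, \ldots, d,
\]
and the $d \times d$ matrices
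\[
K_{kl} := \omega^{-2}\langle \nabla u_k \cdot \nabla u_l\rangle, \qquad
M_{kl} := \langle u_k u_l\rangle - \langle u_k\rangle\langle u_l\rangle ,
\]
with gradients taken in $x$. Both matrices are smooth in $(E,B)$ and equal $\Id$ at the cube. Hence
\[
G := V^{-2/d}\,\tr\bigl(K^{-1}M\bigr)
\]
is smooth near the origin, with $G(0,0) = d$. The symmetry~\eqref{e:action} permutes the $u_k$ up to sign, so it conjugates $K$ and $M$ by the same matrix $g$. Thus $G$ is invariant.

The inequality $\mu_1\bigl(\langle u^2\rangle - \langle u\rangle^2\bigr) \le \langle|\nabla u|^2\rangle$, applied to linear combinations of the $u_k$, says that $\mu_1 M \le \omega^2 K$ as quadratic forms. So $\tr(K^{-1}M) \le d\omega^2/\mu_1$, that is,
\begin{equation}\label{e:mu-G}
\bmu \le d\pi^2 / G .
\end{equation}

\subsection{Second-order estimates}

\begin{proposition}\label{p:Neu}
On parallelepipeds and frusta,
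\[
G(E,0) \ge d + \Bigl(\frac{256}{\pi^4} - 2\Bigr)|E|^2 + O_3, \qquad
G(T_b) = d + \frac13|b|^2 + \Bigl(\frac13 + \frac{2}{\pi^2} - \frac{32}{\pi^4}\Bigr)s^2 + O_3 .
\]
\end{proposition}

\begin{proof}
Besides~\eqref{e:m} and $\int_{-1}^1 \cos^2\omega t\,dt = \int_{-1}^1 \sin^2\omega t\,dt = 1$, we use
\[
\int_{-1}^1 \cos\omega t\,dt = \frac4\pi, \qquad
\int_{-1}^1 t\sin\omega t\,dt = \frac{8}{\pi^2}, \qquad
\int_{-1}^1 2\omega t \sin\omega t\cos\omega t\,dt = 1 .
\]

\smallskip\noindent\emph{Parallelepipeds.} Here $y = Ax$ is uniformly distributed on $\cube$, so $M = \Id$. From $\nabla u_k = \sqrt2\,\omega\cos(\omega y_k)\,a_k$ and $a_k \cdot a_l = (A^2)_{kl}$ we get
\[
K_{kk} = (A^2)_{kk}, \qquad K_{kl} = \frac{8}{\pi^2}\,(A^2)_{kl} \quad (k \ne l).
\]
(For $d = 2$ this matrix appears in L\'ena and Rohleder~\cite[\S 3]{LR}.) Write $K = \Id + N$. Since $A^2 = \Id + 2E + E^2$ and $8/\pi^2 < 1$, we have $\tr N = |E|^2$ and $|N|^2 \ge (16/\pi^2)^2|E|^2 + O_3$. Hence
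\[
\tr K^{-1} = d - \tr N + |N|^2 + O_3 \ge d + \Bigl(\frac{256}{\pi^4} - 1\Bigr)|E|^2 + O_3 .
\]
By~\eqref{e:V-par}, multiplication by $V^{-2/d}$ subtracts $|E|^2 + O_3$.

\smallskip\noindent\emph{Frusta.} For $i < d$, the reflection $x_i \mapsto -x_i$ preserves $T_b$, reverses the sign of $u_i$, and fixes the other $u_k$. So $\langle u_i\rangle = 0$, and both $K$ and $M$ are diagonal. By~\eqref{e:Jac} and~\eqref{e:V-fru}, each $y_i$ with $i < d$ is uniformly distributed on $(-1,1)$, while for bounded functions $h$ of $z$,
\begin{equation}\label{e:avg}
\langle h(z)\rangle = \frac12\int_{-1}^1 h(z)\Bigl[1 + sz + q\bigl(z^2 - \tfrac13\bigr)\Bigr]dz + O_3 .
\end{equation}

For $i < d$, the gradient
\[
\nabla u_i = \sqrt2\,\omega\cos(\omega y_i)\, e_i + \sqrt2\, b_i\bigl(\sin\omega y_i - \omega y_i\cos\omega y_i\bigr)\, e_d
\]
depends on $y_i$ alone. Since $\int_{-1}^1(\sin\omega t - \omega t\cos\omega t)^2\,dt = 1 - 1 + \omega^2 m$, we get $K_{ii} = 1 + m b_i^2$. By~\eqref{e:avg}, $M_{ii} = \langle(1 + b_i z)^2\rangle = 1 + \frac23 s b_i + \frac13 b_i^2 + O_3$. Thus
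\begin{equation}\label{e:lateral}
\frac{M_{ii}}{K_{ii}} = 1 + \frac23\, s b_i + \frac{2}{\pi^2}\, b_i^2 + O_3 .
\end{equation}

For $u_d = \sqrt2\sin\omega z$, formula~\eqref{e:avg} gives
\[
K_{dd} = \langle 2\cos^2\omega z\rangle = 1 - \frac{2q}{\pi^2} + O_3, \qquad
\langle u_d^2\rangle = 2 - K_{dd}, \qquad
\langle u_d\rangle = \frac{4\sqrt2}{\pi^2}\, s + O_3 .
\]
Since $2q = s^2 - |b|^2$, it follows that
\begin{equation}\label{e:axial}
\frac{M_{dd}}{K_{dd}} = 1 + \frac{2}{\pi^2}\bigl(s^2 - |b|^2\bigr) - \frac{32}{\pi^4}\,s^2 + O_3 .
\end{equation}

When we sum~\eqref{e:lateral} over $i < d$ and add~\eqref{e:axial}, the terms in $|b|^2$ cancel:
\[
\tr\bigl(K^{-1}M\bigr) = d + \Bigl(\frac23 + \frac{2}{\pi^2} - \frac{32}{\pi^4}\Bigr)s^2 + O_3 .
\]
By~\eqref{e:V-fru}, multiplication by $V^{-2/d}$ adds $\frac13(|b|^2 - s^2) + O_3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:Main}}\label{s:Completion}

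\begin{proof}
The cube has volume $2^d$ and surface area $d\,2^d$, and separation of variables gives $\lambda_1(\cube) = d\omega^2$ and $\mu_1(\cube) = \omega^2$. This yields the stated values at $\cube$. The three functions
\[
F = \frac{I}{(2d)^d} - 1, \qquad F = \frac{\blam}{\pi^2} - d, \qquad F = G - d
\]
are smooth and invariant near the origin of $\calN$ and vanish there. Because $9 < \pi^2 < 10$, every coefficient of $|E|^2$, $|b|^2$, and $s^2$ in Propositions~\ref{p:Iso}, \ref{p:Dir}, and~\ref{p:Neu} is positive. By Proposition~\ref{p:reduction}, there is $c > 0$ such that in all three cases
\[
F(E,B) \ge \tfrac{c}{2}\bigl(|E|^2 + |B|^2\bigr)
\]
for all sufficiently small $(E,B) \in \calN$. If $(E,B) \ne (0,0)$, this gives $I > (2d)^d$, $\blam > d\pi^2$, and $G > d$, and the last inequality implies $\bmu < \pi^2$ by~\eqref{e:mu-G}. By Lemma~\ref{l:normal}, parts (a)--(c) and their strictness follow once $\eta$ is small.

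Finally, the unrestricted pairs $(E,B)$ are local coordinates for the facet hyperplanes. In these coordinates $I$ and $\blam$ are smooth, and we have just shown that they have a local minimum at the origin. Hence $\cube$ is a critical point of both.
\end{proof}

\end{document}
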